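# Completeness of the ancestor scheme for discrete integrable systems with 2×2 Lax operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kundu generated a large family of integrable lattices from one ancestor Lax operator and its rational limit, and conjectured that every model obeying the quadratic $r$-matrix bracket arises in this way. We prove the conjecture for $2\times2$ Lax operators with any nondegenerate trigonometric or rational $r$-matrix, and show that Sklyanin's elliptic operator is the only further ancestor required. Near a generic point, a model with $f$ degrees of freedom and a standard $r$-matrix is a hybrid chain of at most $f$ ancestors. A model with a nonstandard $r$-matrix is a reduction of a chain of at most $f+2$ ancestors. No ansatz is made for the dependence on the spectral parameter. Nor need the $r$-matrix be assumed: for irreducible models, involution of the transfer matrices forces a unique nondynamical $r$-matrix common to all sites, and if it is degenerate the spectral problem has no dynamics.

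PACS numbers: 02.30.Ik, 45.20.Jj, 02.20.Uw

## I. INTRODUCTION

Integrable lattices come in great variety, although they use very few $r$-matrices. Kundu [1] explained this by deriving the lattice sine-Gordon, Liouville, nonlinear Schrödinger (NLS), Toda and other models, with their inhomogeneous and hybrid versions, from a single ancestor Lax operator. He conjectured that all models satisfying Sklyanin's bracket [2] are reductions of an ancestor. The evidence for this was a list of examples.

Much is known once an $r$-matrix and a class of solutions have been chosen. Izergin and Korepin [3] and Tarasov [4] described the quantum XXX and XXZ monodromy matrices that possess a vacuum. Classical symplectic leaves were studied in [5–7]. Matrix polynomials, theta functions and rational matrices in general position were factorized in [8, 9], and singular leading terms in the rational class are treated in [10, 11].

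The converse problem is to obtain the $r$-matrix from integrability. The classical theorem of Babelon and Viallet [12] gives an $r$-matrix that may depend on the dynamical variables. Quantum converses have been studied for transfer matrices [13] and recently proved for Hamiltonians [14].

Our aim is a classification that starts from commuting transfer matrices and ends with explicit ancestors. We derive the nondynamical $r$-matrix and dispose of the degenerate case. We then derive the global dependence on the spectral parameter and factorize on every symplectic leaf, however singular. Finally we bring the nonstandard $r$-matrices into the scheme.

Three tools are borrowed. Our trace argument is the first-order form of the gauge theorem for matrix product states [15]. Our Hamiltonian vector fields are the dressing transformations of [16]. Division of a matrix function by matching its kernels is the method used in [8, 9].

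Sec. II derives the $r$-matrix, and Sec. III states the theorem. Sec. IV proves it for the standard $r$-matrices and Sec. V for the others. Sec. VI draws consequences, and Sec. VII concludes.

## II. CLASSICAL YANG-BAXTER EQUATION FROM COMMUTING TRANSFER MATRICES

A site is described by a complex Poisson manifold $M$ and a holomorphic matrix $L(m,\lambda)\in GL_2$, where $m\in M$ and $\lambda$ lies in a disc $U$. Real-analytic models are included by complexification. We allow $M$ to have several components, each of finite dimension, and call them *species*. The product Poisson manifold $M^N$ then contains all homogeneous, inhomogeneous and hybrid chains of $N$ sites made from these species.

Put $T_N=L(m_N,\lambda)\cdots L(m_1,\lambda)$ and $\tau_N=\operatorname{tr}T_N$. The integrability condition is
$$\{\tau_N(\lambda),\tau_N(\mu)\}=0. \tag{1}$$
It is well known to follow from the relation
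$$\{L(\lambda)\overset{\otimes}{,}L(\mu)\}=[R(\lambda,\mu),L(\lambda)\otimes L(\mu)] \tag{2}$$
with $R$ independent of $m$. To reverse this implication we exclude reducible operators and removable spectral parameters:

- **(H1)** For each $\lambda\in U$, no finite nonempty set of lines in $\mathbb C^2$ is permuted by all the $L(m,\lambda)$.
- **(H2)** At some point of some $M^N$, the function $F(\lambda)=\tau_N^2/\det T_N$ is not constant.

We write $\hat L=L/\sqrt{\det L}$. An *equivalence* consists of shrinking and reparametrizing $U$, conjugating $L$ by a numerical matrix $G(\lambda)$, and multiplying the Poisson bracket by a nonzero constant.

**1.) Existence of the $r$-matrix.** *Assume (H1), (H2), and (1) for $N\le31$. Then (2) holds with a unique traceless meromorphic $R$, the same for all species. It has the form*
$$R=r(\lambda,\mu)+X(\lambda,\mu)\otimes1-1\otimes X(\mu,\lambda),\qquad r\in sl_2\otimes sl_2,\quad X\in sl_2. \tag{3}$$
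*The operator $\hat L$ satisfies (2) with $r$ in place of $R$, and*
$$r_{21}(\mu,\lambda)=-r_{12}(\lambda,\mu),\qquad [r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0. \tag{4}$$

*Proof.* Fix $\lambda,\mu$ with $F(\lambda)\ne F(\mu)$. The Zariski closure of the semigroup generated by the pairs $(L(m,\lambda),L(m,\mu))$ is a subgroup of $PGL_2^2$. Every proper closed subgroup of $PGL_2$ has a finite orbit on the projective line, so both projections are onto by (H1). By Goursat's lemma the subgroup is either everything or the graph of an automorphism, necessarily inner. The latter would give $F(\lambda)=F(\mu)$. Hence the matrices $A(m)=L(m,\lambda)\otimes L(m,\mu)$ generate $\mathrm{Mat}_4$.

Let $B(m)$ be the left side of (2). Consider the unital algebra $\mathcal B$ generated over $\mathbb C$ by the elements $A(m)+\epsilon B(m)$, where $\epsilon^2=0$. By the Leibniz rule, the coefficient of $\epsilon$ in the trace of a word of length $N$ is the left side of (1). Since $\dim\mathcal B\le32$, words of length at most 31 span $\mathcal B$. This coefficient therefore vanishes on all of $\mathcal B$.

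It follows that $\{Y:\epsilon Y\in\mathcal B\}$ is a two-sided ideal of $\mathrm{Mat}_4$ consisting of traceless matrices, so it is zero. Thus $\mathcal B$ is the graph of a derivation of $\mathrm{Mat}_4$. Every derivation is $[R,\cdot\,]$ for a unique traceless $R$, which proves (2). Cramer's rule shows that $R$ is meromorphic, and uniqueness gives skew symmetry and hence (3).

Multiplying (2) by $A^{-1}$ gives $BA^{-1}=R-ARA^{-1}$. Since $d\hat L\,\hat L^{-1}$ is the traceless part of $dL\,L^{-1}$, the $sl_2\otimes sl_2$ component of this identity is (2) for $\hat L$ and $r$.

For three generic parameters, the corresponding subgroup of $PGL_2^3$ maps onto each pair of factors. Commutators of elements $(g,1,*)$ and $(g',*,1)$ show that it contains the first factor, and likewise the others. The triple tensor products of $L$ therefore generate $\mathrm{Mat}_8$. By the Jacobi identity they commute with the Yang-Baxter expression in (4). That expression is traceless, so it vanishes. ∎

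We call $r$ *degenerate* if its rank as a tensor is everywhere less than three.

**2.) The degenerate case.** *If $r$ is degenerate, then after an equivalence all functions of $\hat L_1(\lambda),\dots,\hat L_N(\lambda)$ that are invariant under $\hat L_k\to g_{k+1}\hat L_kg_k^{-1}$, with upper triangular $g_k\in SL_2$ and $g_{N+1}=g_1$, are in involution for all values of their spectral parameters.*

We call such a model *frozen*. To see why, reduce the spectral problem $\psi_{k+1}=L_k\psi_k$ to the scalar form $\phi_{k+2}=\phi_{k+1}-V_k\phi_k$. Where this is possible,
$$V_k=\frac{\det L_k\,(L_{k+1})_{21}(L_{k-1})_{21}}{(L_{k+1}L_k)_{21}(L_kL_{k-1})_{21}}.$$
Both $V_k$ and $\tau_N^2/\det T_N$ are invariants of the stated kind. The flows of the normalized transfer matrix thus leave every $V_k(\lambda)$ constant.

*Proof.* Use the trace form to regard $r(\lambda_i,\lambda_j)$ as an operator $J_{ij}$ on $sl_2$, with image $P_{ij}$. Then $J_{ij}^t=-J_{ji}$, so $P_{ij}^\perp=\ker J_{ji}$, and (4) reads
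$$\langle x,[J_{12}y,J_{13}z]\rangle+\langle y,[J_{23}z,J_{21}x]\rangle+\langle z,[J_{31}x,J_{32}y]\rangle=0. \tag{5}$$
Taking $x\perp P_{12}+P_{13}$ gives $[P_{12},P_{13}]\subset P_{12}+P_{13}$. We claim that $P_{12}$ lies in a Borel subalgebra depending only on $\lambda_1$. This is trivial if $r=0$.

Suppose the generic rank is one. Two distinct lines $P_{12},P_{13}$ span a Borel subalgebra. A line lies in at most two Borel subalgebras, so the claim follows by analyticity in $\lambda_3$.

Suppose the generic rank is two. If $P_{12}$ is independent of $\lambda_2$, it is a subalgebra and the claim holds. Otherwise $P_{ij}\ne P_{ik}$ for generic triples. Let $x_{ij}$ span $P_{ij}^\perp$, so that $J_{12}x_{23}$ and $J_{13}x_{32}$ are nonzero.

Putting $y=x_{23}$, $z=x_{32}$ in (5) shows that these two elements commute. They are therefore proportional, and $w=J_{12}x_{23}$ spans $P_{12}\cap P_{13}$. Putting $x=x_{12}$, $y=x_{23}$ gives
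$$[w,P_{13}]\subset P_{12}.$$
Let $\lambda_3\to\lambda_2$ along a sequence on which the line $\mathbb Cw$ converges. The limit line lies in $P_{12}$ and normalizes it, so $P_{12}$ is a Borel subalgebra. The same holds for $P_{13}$. But then $\mathbb Cw$ is a Cartan subalgebra, and $[w,P_{13}]$ is the nilradical of $P_{13}$, which does not lie in $P_{12}$. This contradiction proves the claim.

On a smaller disc we can now conjugate $r$ into $\mathfrak b\otimes\mathfrak b$, with $\mathfrak b$ upper triangular. Let $\nabla_k$ and $\nabla'_k$ be the derivatives under left and right multiplication of $\hat L_k$. Relation (2) says
$$\{I,I'\}=\sum_k\langle r,\ \nabla_kI\otimes\nabla_kI'-\nabla'_kI\otimes\nabla'_kI'\rangle .$$
For an invariant, $\nabla_kI=\nabla'_{k+1}I$ on $\mathfrak b$, so the sum cancels. ∎

For nondegenerate solutions of (4) we use the classification of Belavin and Drinfeld [17] and Stolin [18]; see also [19–21]. Up to equivalence there are six types for $sl_2$. The three *standard* ones are
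$$r=\tfrac12\sum_{a=1}^3w_a(\lambda-\mu)\,\sigma_a\otimes\sigma_a , \tag{6}$$
with the following coefficients:

- rational: $w_a=1/\lambda$;
- trigonometric: $w_1=w_2=1/\sin\lambda$ and $w_3=\cot\lambda$;
- elliptic: $w_a=\sqrt{\wp(\lambda)-e_a}$ with residue 1 at the origin, where $\wp$ has periods $\pi,\omega$.

The three *nonstandard* ones are $r+\Theta$, as follows.

| type | $r$ | $\Theta$ |
|---|---|---|
| seven-vertex | trigonometric | $\sin(\lambda-\mu)\,\sigma_-\otimes\sigma_-$ |
| Jordanian | rational | $\sigma_-\otimes\sigma_3-\sigma_3\otimes\sigma_-$ |
| eleven-vertex | rational | $\lambda\,\sigma_-\otimes\sigma_3-\mu\,\sigma_3\otimes\sigma_-$ |

## III. ANCESTOR MODELS AND THE COMPLETENESS THEOREM

With $\xi=e^{i\lambda}$ and $K=e^{i\alpha S^3}$, and after rescaling $S^\pm$, Kundu's two ancestors are
$$L^{trig}=\begin{pmatrix}c_1^+\xi K+c_1^-\xi^{-1}K^{-1}&S^-\\ S^+&c_2^+\xi K^{-1}+c_2^-\xi^{-1}K\end{pmatrix}, \tag{7}$$
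$$L^{rat}=\begin{pmatrix}c_1^0(\lambda+s^3)+c_1^1&s^-\\ s^+&c_2^0(\lambda-s^3)-c_2^1\end{pmatrix}. \tag{8}$$
We add Sklyanin's operator [2],
$$L^{ell}=S_0+\sum_aw_a(\lambda-c)S_a\sigma_a . \tag{9}$$

Fix a standard $r$. A *chain of $d$ ancestors* on an open subset of a Poisson manifold is a product $L_d\cdots L_1$ with the following properties.

- The factors obey $\{L_k(\lambda)\overset{\otimes}{,}L_l(\mu)\}=\delta_{kl}[r,L_k(\lambda)\otimes L_k(\mu)]$.
- There are canonical pairs $(u_k,p_k)$ such that $L_k$ depends only on $u_k,p_k$ and on *central* functions. These commute with one another and with all the pairs.
- Each factor is $CL^{anc}C'$, where $L^{anc}$ is the ancestor belonging to $r$, with central parameters $c$. The matrices $C,C'$ are invertible, central and independent of $\lambda$, and $C\otimes C$, $C'\otimes C'$ commute with $r$.

The parameters may vary from factor to factor. For $d=0$ the chain is a single matrix $C$.

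**Theorem.** *(A) Under (H1) and (H2), condition (1) for $N\le31$ implies that $\hat L$ satisfies (2) with a unique $sl_2\otimes sl_2$-valued solution $r$ of (4), shared by all species. Either the model is frozen or $r$ is nondegenerate.*

*(B) Let $L$ be any Lax operator, not necessarily subject to (H1) and (H2), such that $\hat L$ satisfies (2) with a nondegenerate solution of (4). Bring this solution to one of the six forms above, and consider a species whose Poisson tensor has rank at most $2f$. Near each point of a dense open subset the following holds, with a scalar function $\rho(m,\lambda)$.*

*(i) If the $r$-matrix is standard, then $L=\rho\,L_d\cdots L_1$ for a chain of $d\le f$ ancestors.*

*(ii) If it is nonstandard, adjoin two canonical pairs to the phase space. There is a chain of $d\le f+2$ ancestors (7) or (8) on the enlarged space such that*
$$L=\rho\;\Phi_1(\lambda)^{-1}L_d\cdots L_1\,\Phi_2(\lambda)$$
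*when the two added pairs are fixed at suitable constants. Here $\Phi_1,\Phi_2$ are numerical triangular matrices.*

Part (A) is contained in items 1 and 2. We turn to part (B).

## IV. GENERATION OF ALL MODELS WITH A STANDARD $r$-MATRIX

### A. Dependence on the spectral parameter

Let $\Sigma$ be the sphere with coordinate $\lambda$, the sphere with coordinate $z=\xi^2$, or the torus $\mathbb C/(\pi\mathbb Z+\omega\mathbb Z)$, in the rational, trigonometric and elliptic cases respectively. The points $\lambda=\infty$ and $z=0,\infty$ are called *ends*, and all others *ordinary*. We shrink $U$ so that it embeds in $\Sigma$.

Let $\mathcal A$ be the algebra of $2\times2$ matrices that are respectively rational in $\lambda$, rational in $\xi$, or meromorphic in $\lambda$, and that satisfy
$$Y(\lambda+\pi)=\sigma_3Y(\lambda)\sigma_3,\qquad Y(\lambda+\omega)=\sigma_1Y(\lambda)\sigma_1$$
for those periods which are present. We label the $e_a$ so that $w_a\sigma_a\in\mathcal A$. Then $\mathcal A$ is a central simple algebra over the function field $\mathbb F$ of $\Sigma$, with basis $1,w_a\sigma_a$.

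Let $W$ be the space of traceless $b\in\mathcal A$ whose poles are simple and lie in $U$, and which satisfy
$$b|_{\lambda=\infty}=0\quad\text{(rational)},\qquad b|_{z=0}+b|_{z=\infty}=0\quad\text{(trigonometric)}. \tag{10}$$
An element of $W$ without poles is a constant, and is zero by (10) or by periodicity. Hence $W$ is spanned by the functions $\operatorname{tr}_2\big(r(\lambda-\mu)(1\otimes Y)\big)$, which have residue $Y\in sl_2$ at $\mu\in U$.

We shall use the following *interpolation property*. At finitely many points outside $U$, the finite jets of $b\in W$ can be prescribed freely, subject only to (10) and to parity in $\xi$ at the trigonometric ends. Indeed, the three components of $b$ are sections of line bundles on $\Sigma$, and Riemann-Roch applies once enough simple poles in $U$ are allowed.

Let $L$ satisfy (2) with the $r$-matrix (6). Multiply (2) by $1\otimes YL(\mu)^{-1}$ and take the second trace. This shows that the Hamiltonian vector fields of the entries of $L(\mu)$, $\mu\in U$, span the variations
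$$\delta_bL=b^LL-Lb,\qquad b\in W, \tag{11}$$
where $b^L\in W$ has the same polar parts in $U$ as $LbL^{-1}$. In particular, $\delta_bL=0$ exactly when $LbL^{-1}\in W$.

**3.) Rigidity.** *At every $m\in M$, the matrix $L(m,\lambda)$ is a scalar multiple of an element of $\mathcal A$.*

*Proof.* Apply (11) to $\hat L$. The variations come from the finite-dimensional space $T_mM$, so they vanish on a subspace $W_0\subset W$ of finite codimension.

For nonzero traceless $Y\in\mathcal A$, the map $b\mapsto\operatorname{tr}(Yb)$ has infinite rank on $W$, since it produces poles at arbitrary generic points of $U$. It therefore cannot vanish on $W_0$. Thus $W_0$ spans the traceless part of $\mathcal A$ over $\mathbb F$.

Since $LW_0L^{-1}\subset W$, conjugation by $L$ is an $\mathbb F$-automorphism of $\mathcal A$. By the Skolem-Noether theorem it is conjugation by some $L'\in\mathcal A$. Then $L'^{-1}L$ commutes with every $\sigma_a$, so it is scalar. ∎

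### B. Counting the degrees of freedom

At $x\in\Sigma$, let $t$ be the local parameter $\lambda-x$, $1/\lambda$ or $\xi^{\pm1}$. Put $\zeta=t^2$ at the trigonometric ends and $\zeta=t$ elsewhere. For invertible $L\in\mathcal A$ write $L=t^{k_x}L_x(t)$, with $L_x$ holomorphic and $L_x(0)\ne0$. Define
$$n_x=\operatorname{ord}_\zeta\det L_x,\qquad Z(L)=\sum_xn_x\,x,\qquad D=\deg Z(L).$$
These do not change when $L$ is multiplied by a scalar. The divisor of $\det L\in\mathbb F$ has degree zero. Hence $D$ is even in the rational and elliptic cases, and $D\equiv k_0+k_\infty \pmod 2$ in the trigonometric case.

Let $\mathcal P_D$ be the set of such $L$ of degree $D$, modulo scalars. Removing common zeros and moving the poles gives a *normal form* that vanishes nowhere:

- a polynomial in $\lambda$ of degree $D/2$;
- a polynomial in $\xi$ of degree $D$ with $\sigma_3L(-\xi)\sigma_3=\pm L(\xi)$;
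- by Abel's theorem, an element of $\mathcal A$ with a single pole $c$, of order $D/2$.

Thus $\mathcal P_D$ is a complex manifold. Its local coordinates are the ratios of the coefficients, together with $c$ in the elliptic case with $D>0$.

The right side of (2) is regular at $\lambda=\mu$, so it lies in the tensor square of the linear space of normal forms. It defines Sklyanin's Poisson structure on that space and on $\mathcal P_D$, with $c$ central. The determinant is central, so $Z$ is constant on symplectic leaves.

Gaussian elimination, with a pivot that is nonzero at $t=0$, gives
$$L_x=G_1\operatorname{diag}(1,\zeta^{n_x})\,G_2 \tag{12}$$
with holomorphic invertible $G_i$. At the trigonometric ends it gives $\sigma_3G_i(-t)\sigma_3=\pm G_i(t)$, and the product of the two signs is $(-1)^{k_x}$.

**4.) Rank.** *The Poisson tensor of $\mathcal P_D$ has rank $2\lceil D/2\rceil$ at every point.*

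*Proof.* Choose $U$ away from $Z$ and $c$. Since $\delta_bL\,L^{-1}$ is traceless, $\delta_bL$ vanishes modulo scalars only if it vanishes. The rank is therefore the codimension of $\{b\in W:LbL^{-1}\in W\}$.

Put $\tilde b=G_2bG_2^{-1}$. Conjugation by the middle factor in (12) divides $\tilde b_{12}$ by $\zeta^{n_x}$ and multiplies $\tilde b_{21}$ by it. The local conditions are as follows.

- At an ordinary point we need $\tilde b_{12}=O(t^{n_x})$.
- At the rational end $\tilde b=O(t)$, and we need $\tilde b_{12}=O(t^{n_x+1})$.
- At a trigonometric end $\tilde b_{12}$ is odd, and we need $\tilde b_{12}=O(t^{2n_x+1})$.

In each case there are $n_x$ linear conditions.

It remains to impose (10) in the trigonometric case. At an end $b$ is diagonal, and the value of $LbL^{-1}$ is $(-1)^{k_x}$ times that of $b$. So (10) is automatic for even $D$. For odd $D$ it adds the single condition $b|_{z=0}=0$. All these conditions are independent by interpolation. ∎

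### C. Factorization into ancestors

**5.) Splitting off one site.** *Let $S$ be any symplectic leaf of $\mathcal P_D$, $D\ge3$, and let $Z'\le Z$ be an effective divisor of degree two. For $L$ in an open subset of full measure in $S$, we have $L=L'L_1$ with $Z(L_1)=Z'$ and $Z(L')=Z-Z'$.*

*Proof.* Let $x$ have multiplicity $j$ in $Z'$, and let $v$ be the second column of $G_2^{-1}$ in (12). The line spanned by $v$ modulo $\zeta^j$ is the kernel of any row of $L_x$ that is nonzero at $t=0$. Denote by $\kappa(L)$ the collection of these jets of lines over $x\in Z'$. It depends algebraically on the normal form.

Under (11) the kernel changes by $\delta v=bv$. At an end the line $\mathbb Cv(0)$ is therefore constant on $S$. In the rational case this is because $b$ vanishes there. In the trigonometric case $b$ is diagonal there and $v(0)$ is a coordinate vector.

Let $\mathcal K$ be the smooth irreducible variety of all collections of jets having these values, and the required parity, at the ends. By interpolation, $\kappa:S\to\mathcal K$ is a submersion.

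Let $Q\subset\mathcal P_2$ be the algebraic set of elements with divisor $Z'$ and the same lines $\mathbb Cv(0)$ at the ends in $Z'$. It is a union of leaves. We check that it is nonempty.

- *Rational case.* Take $\begin{pmatrix}q_1&q_3\\0&q_2\end{pmatrix}$, where the $q_i$ are linear forms on the sphere, $q_1q_2$ defines $Z'$, and $q_3$ has no zero in $Z'$. A constant right factor adjusts the line at infinity.
- *Trigonometric case.* Take $\begin{pmatrix}q_1(z)&\xi\\ \gamma\xi&q_2(z)\end{pmatrix}$ with $\deg q_i\le1$. Choose the coefficients of $q_1,q_2$ so that the extreme coefficients of $q_1q_2$ are those of a quadratic defining $Z'$. When such a coefficient is zero, let exactly one factor vanish, as the prescribed line dictates. Then $\gamma$ adjusts the middle coefficient of the determinant.
- *Elliptic case.* For $Z'=x+y$, choose $c\ne x,y$ with $2c=x+y$ on the torus, and choose $a$ with $w_a(x-c)\ne0$. Take $w_a(x-c)+w_a(\lambda-c)\sigma_a$. It vanishes nowhere, and its determinant is $\wp(x-c)-\wp(\lambda-c)$.

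The submersion property also holds on a leaf in $Q$. So $\kappa(Q)$ is a constructible set with nonempty interior, and it contains a dense Zariski open subset of $\mathcal K$. The preimage of this subset in $S$ is open and has full measure.

For $L$ in this preimage, choose $L_1\in Q$ with $\kappa(L_1)=\kappa(L)$. At $x\in Z'$, write (12) for $L_1$, with right factor $G$. The second column of $L_xG^{-1}$ is then divisible by $\zeta^j$. Hence $L_x(L_1)_x^{-1}$ is holomorphic. It is nonzero at $t=0$ because $L_x$ is, and its determinant has order $n_x-j$. Outside $Z'$ the matrix $(L_1)_x$ is invertible. Thus $L'=LL_1^{-1}$ has divisor $Z-Z'$. ∎

For $D\ge1$ put $d=\lceil D/2\rceil$. Let
$$\mathcal X\subset\mathcal P_{D-2d+2}\times\mathcal P_2^{\,d-1}$$
be the set where the product has degree $D$. This means that the product of the local values $(L_k)_x(0)$ is nonzero for every $x$, which is an open condition because $\Sigma$ is compact. Multiplication $\Pi:\mathcal X\to\mathcal P_D$ is holomorphic, and it is Poisson by the multiplicativity of (2).

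**6.) Factorization on a leaf.** *The map $\Pi$ restricts to local symplectomorphisms between leaves, and its image has full measure in every leaf of $\mathcal P_D$. The divisors of the factors may be prescribed to be any splitting of $Z$ with the appropriate degrees.*

*Proof.* By item 4 both Poisson tensors have rank $2d$. Since $d\Pi$ carries one to the other, it is an isomorphism between the tangent spaces of the leaves.

The rest follows by induction on $d$, the case $d=1$ being trivial. By item 5, almost every $L\in S$ is a product $L'L_1$. The same rank count shows that multiplication identifies a neighbourhood of $(L',L_1)$, in the product of their leaves, with a neighbourhood of $L$ in $S$. Almost every point of the leaf of $L'$ factorizes by induction. So almost every point of this neighbourhood factorizes, and countably many such neighbourhoods cover almost all of $S$. ∎

Central parameters may vary over $M$, so we must choose the factors coherently across leaves. We use a consequence of Sard's theorem. If a holomorphic map from an analytic set to a complex manifold has an image of positive measure, then it has a holomorphic section over some nonempty open set. This holds because the analytic set is a countable union of manifolds.

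**7.) Factorization on the phase space.** *Every nonempty open subset of a species contains a nonempty open set on which $D$ is constant and $d\le f$. If $D\ge1$, the class of $L$ there is the composition of $\Pi$ with a holomorphic Poisson map to $\mathcal X$.*

*Proof.* By item 3, each $L(m)$ defines a point of some $\mathcal P_D$. For some $D$, the analytic set $\{(m,\ell):L(m)\propto\ell\}\subset M\times\mathcal P_D$ projects onto a set of positive measure in the given open subset. Thus the class $\ell(m)$ is holomorphic on a smaller open set $O$.

The entries of $\hat L(\lambda)$, $\lambda\in U$, contain local coordinates on $\mathcal P_D$. Indeed, suppose a first-order variation of a normal form equals $\varphi L$ with $\varphi$ scalar. Then $\varphi$ has no poles, except possibly a simple pole at $c$ in the elliptic case. So $\varphi$ is constant, and the variation is trivial. Since these entries obey (2) on both spaces, $\ell$ is Poisson. Item 4 now gives $d\le f$.

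Shrink $O$ so that $\ell$ has constant rank and $\mathcal N=\ell(O)$ is a submanifold. Hamiltonian vector fields are tangent to $\mathcal N$, so it is foliated by open pieces of leaves. By item 6 and Fubini's theorem, the $\sigma$-compact set $\Pi(\mathcal X)$ has full measure in $\mathcal N$. Hence $\Pi$ has a holomorphic section over an open part of $\mathcal N$.

Restrict this section to a transversal to the leaves, and extend it along each leaf by the local inverse of $\Pi$ from item 6. The extension is holomorphic, since it matches the flows of functions $H$ with those of $H\circ\Pi$. It maps leaves to leaves by local symplectomorphisms, so it is Poisson. Composing it with $\ell$ gives the required map. ∎

If $D=0$, the normal form is proportional to a central matrix $C$. This matrix is arbitrary in the rational case, diagonal or antidiagonal in the trigonometric case, and one of $1,\sigma_a$ in the elliptic case. It remains to recognize the factors when $D\ge1$.

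**8.) The factors are ancestors.** Fix the scale of each normal form by setting its determinant equal to 1 at one value of $\lambda$. This preserves (2), since the determinant is central. Both $\mathcal P_1$ and $\mathcal P_2$ have constant rank two, so Darboux's theorem supplies one canonical pair and central coordinates for each factor.

In the elliptic case, the normal form in $\mathcal P_2$ is (9).

In the rational case it is $A\lambda+B$ with $A\ne0$, and $A$ is central by (10) and (11). Central matrices $C,C'$ bring $A$ to $\operatorname{diag}(1,c_2^0)$. The coefficient $B_{22}+c_2^0B_{11}$ of $\lambda$ in the determinant is central; call it $-c_2^1$. We obtain (8) with $s^3=B_{11}$, $c_1^0=1$ and $c_1^1=0$.

In the trigonometric case, multiplication by a power of $\xi$, and by $\sigma_1$ if necessary, gives
$$\begin{pmatrix}a_+\xi+a_-\xi^{-1}&S^-\\ S^+&d_+\xi+d_-\xi^{-1}\end{pmatrix},\qquad (a_+,d_+)\ne(0,0),$$
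with $a_-=d_-=0$ for $\mathcal P_1$. By (10), each variation (11) acts as $\delta a_\pm=\pm\varepsilon a_\pm$ and $\delta d_\pm=\mp\varepsilon d_\pm$ for some number $\varepsilon$. Take $K=a_+$ if $a_+\ne0$, and $K=1/d_+$ otherwise. Then $c_1^\pm=a_\pm K^{\mp1}$ and $c_2^\pm=d_\pm K^{\pm1}$ are central, and we obtain (7).

This proves part (B)(i).

## V. NONSTANDARD MODELS AS REDUCTIONS OF HYBRID CHAINS

The nonstandard quantum $R$-matrices are known to be twists of the standard ones [21, 22]. We realize the classical twist by a site with one degree of freedom. Let $\{u,p\}=1$ and put
$$\Phi(u,p;\lambda)=e^{u\sigma_3}\big(1+\chi(\lambda,p)\,\sigma_-\big), \tag{13}$$
where $\chi=\sin(\lambda+p)$, $\chi=p$ and $\chi=p\lambda+p^2/2$ in the seven-vertex, Jordanian and eleven-vertex cases respectively.

**9.) Changing the $r$-matrix.** *With $r$ and $\Theta$ as in the table,*
$$\{\Phi(\lambda)\overset{\otimes}{,}\Phi(\mu)\}=r\;\Phi(\lambda)\otimes\Phi(\mu)-\Phi(\lambda)\otimes\Phi(\mu)\,(r+\Theta). \tag{14}$$

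*Proof.* We have $\Phi^{-1}\partial_u\Phi=\sigma_3-2\chi\sigma_-$ and $\Phi^{-1}\partial_p\Phi=\chi_p\sigma_-$. The matrix $e^{u\sigma_3}\otimes e^{u\sigma_3}$ commutes with $r$. For $E=1+\chi\sigma_-$,
$$E^{-1}\sigma_3E=\sigma_3-2\chi\sigma_-,\qquad E^{-1}\sigma_+E=\sigma_++\chi\sigma_3-\chi^2\sigma_- .$$
Write $\tilde\chi=\chi(\mu,p)$ and $w_a=w_a(\lambda-\mu)$. After left multiplication by $(\Phi\otimes\Phi)^{-1}$, equation (14) becomes
$$\begin{aligned}\Theta={}&(\chi_p+w_1\tilde\chi-w_3\chi)\,\sigma_-\otimes\sigma_3+(-\tilde\chi_p+w_1\chi-w_3\tilde\chi)\,\sigma_3\otimes\sigma_-\\&+\big[2w_3\chi\tilde\chi-w_1(\chi^2+\tilde\chi^2)+2(\chi\tilde\chi_p-\chi_p\tilde\chi)\big]\,\sigma_-\otimes\sigma_- .\end{aligned}$$
The three coefficients are:

- $0,\ 0,\ -\sin(\lambda-\mu)+2\sin(\lambda-\mu)$ for $\chi=\sin(\lambda+p)$;
- $1,\ -1,\ 0$ for $\chi=p$;
- $\lambda,\ -\mu,\ -p^2(\lambda-\mu)+p^2(\lambda-\mu)$ for $\chi=p\lambda+p^2/2$.

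These agree with the table. ∎

Now let $\hat L$ satisfy (2) with $r+\Theta$. Take a second pair with $\{u',p'\}=-1$. The matrix $\Phi(u',p')^{-1}$ satisfies (14) with $r$ and $r+\Theta$ interchanged. Consider
$$L^\sharp=\Phi(u,p)\,\hat L(m)\,\Phi(u',p')^{-1}.$$
In its bracket the terms containing $r+\Theta$ cancel in pairs. So $L^\sharp$ satisfies (2) with the standard $r$, on a phase space of rank at most $2f+4$.

By part (B)(i), $L^\sharp$ is locally proportional to a chain of at most $f+2$ ancestors on a dense open subset of $M\times\mathbb C^4$. The projection of this subset to $M$ is dense and open. Fixing $u,p,u',p'$ at a point of the subset imposes four second-class constraints, whose Dirac bracket is the original bracket of $M$. This proves part (B)(ii) and completes the proof of the theorem. ∎

## VI. UNIVERSAL PROPERTIES OF THE DESCENDANT MODELS

**10.) Twisted models.** The scalar factor $\rho$ need not be central, as the Ablowitz-Ladik and Suris models in [1] show. Under the hypotheses of part (A) we can list all possibilities for a standard $r$. The mixed component of (2) is
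$$\{\hat L(\lambda),\log\det L(\nu)\}=2[X(\lambda,\nu),\hat L(\lambda)].$$
Apply this derivation to the relation (2) for $\hat L$. Since the matrices $A(m)$ generate $\mathrm{Mat}_4$, we obtain
$$[X(\lambda,\nu)\otimes1+1\otimes X(\mu,\nu),\,r(\lambda-\mu)]=0.$$
Write $X=\sum X_c\sigma_c$. The equation says that $X_c(\lambda,\nu)w_a=X_c(\mu,\nu)w_b$ for all distinct $a,b,c$. Hence $X_c=0$ unless $w_a=w_b$, and in that case $X_c$ is independent of $\lambda$. Therefore
$$R=r+X(\mu)\otimes1-1\otimes X(\lambda),$$
with $X=0$ in the elliptic case and $X$ diagonal in the trigonometric case. The twist used in [1] is the case of constant diagonal $X$.

**11.) Equivalent hybrids.** By item 1, species that jointly satisfy (H1) and (H2) can be mixed integrably in every order only if they share one $r$-matrix. The condition used in [1] to build hybrids is therefore necessary.

The species occurring in a chain are not determined by its monodromy matrix, since item 6 allows the divisor to be regrouped at will. In the rational class, a spin site has divisor $x+y$ with $x,y$ finite, a Toda site has $2\infty$, and the simple lattice NLS site of [1] has $x+\infty$. The identity
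$$(x+y)+2\infty=(x+\infty)+(y+\infty)$$
gives, near almost every point, a canonical transformation from a spin-Toda pair to two NLS sites with constant matrices inserted. It preserves the monodromy matrix, and hence all conserved quantities derived from it.

**12.) Sharpness.** The length $d$ in part (B)(i) is half the rank of the bracket among the entries of $\hat L$, so no shorter chain is possible. The elliptic ancestor cannot be omitted, because by the uniqueness of $r$ the XYZ chain is not equivalent to a chain of the operators (7) or (8).

The restriction to a dense subset is also needed for chains of this length. The rational matrix
$$\begin{pmatrix}\lambda^2&1\\0&\lambda^2\end{pmatrix}\in\mathcal P_4$$
is not a product of two linear factors. By matching kernels at $\lambda=0$, the first column of the right factor would vanish modulo $\lambda^2$, and hence identically.

## VII. CONCLUDING REMARKS

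We have shown that the ancestor scheme, supplemented by Sklyanin's operator, is complete for ultralocal $2\times2$ Lax operators. If an irreducible model with a genuine spectral parameter has commuting transfer matrices, then it is frozen, or it is a hybrid chain of ancestors, or it is a reduction of such a chain. In the last case the construction of Sec. V can be applied to the whole monodromy matrix, so two extra canonical pairs suffice for a lattice of any length.

The classification is complex analytic and local on the phase space. It does not address real forms or the functional independence of the conserved quantities. For larger matrices one should expect further ancestors, since Lax operators that do not split into linear factors already occur for $gl_3$ [23].
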